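\documentclass[aps,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{{\mathbb R}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\tr{{\rm tr}}

\begin{document}

\title{\large\bf A Dirichlet principle for the Regge Hamilton function:\\
refinement, continuous limit and classical limit near flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
To second order around the flat four-ball, the Hamilton function of Regge calculus is monotone under Delaunay refinement. It converges to the Hamilton function of general relativity, with an error bounded by a multiple of the largest circumradius and no condition on the shape of the bulk simplices. The semiclassical limit of the localized Regge amplitude converges with it.
\end{abstract}

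\maketitle

\section{A ball near flatness}

Consider Euclidean general relativity on the unit ball $\B\subset\R^4$, with boundary $\Sigma$ and action
\be
I[g]=\frac12\int_\B\sqrt g\,R+\int_\Sigma\sqrt q\,k . \label{EH}
\ee
The Hamilton function $S[q]$ is this action evaluated on a solution with boundary metric $q$. Rovelli \cite{Rovelli} organizes the classical and continuous limits of quantum gravity around $S[q]$ and its Regge counterpart $S_\Delta$. He \emph{assumes} that $S_\Delta\to S$ under refinement. He also argues that the convergence should be fast near flat data, where the Regge action does not feel the triangulation (``Ditt-invariance'' \cite{Ditt}).

Here I prove convergence, with a rate, through second order in the deviation from the round sphere. This is the first order at which the bulk triangulation matters, and the one that contains the gravitons.

The known results do not give this. Cheeger, M\"uller and Schrader \cite{CMS} evaluate the Regge action on lengths copied from a smooth metric, and Gawlik and Neunteufel \cite{GN} estimate the Einstein tensor of higher order interpolants. Neither work solves the discrete equations. Barrett \cite{Barrett} identifies limits of linearized solutions under an assumed bound on the deficit angles. Christiansen \cite{Chr} proves spectral convergence in three dimensions, while Li \cite{Li} gives evidence of instability in four. The action is indefinite, and even the continuum Dirichlet problem is not elliptic \cite{Anderson,Witten}.

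Let $q=q_0+\epsilon\,\delta q$, with $q_0$ the round metric and $\delta q$ smooth. There is a smooth solution $\gamma$ of the linearized Einstein equations on the closed ball that induces $\delta q$.\footnote{Write $\delta q=\tau+{\cal L}_\xi q_0+2fq_0$ with $\tau$ transverse and traceless. The last two terms are induced by a pure gauge. The harmonic extension of the Cartesian components of $\tau$ is transverse and traceless \cite{RO}, hence a solution.} The Taylor coefficients of the Hamilton function are
\be
S^{(j)}=\partial_\epsilon^j\,I[\delta+\epsilon\gamma]\big|_{\epsilon=0},\qquad j=0,1,2.
\ee
They do not depend on the choice of $\gamma$, and $O(\epsilon^2)$ corrections to the bulk metric do not affect them, because $I$ is stationary at fixed $q$.

To discretize, take a simplicial convex polytope $P$ inscribed in $\Sigma$, with the origin in its interior. Triangulate it with $V\ge1$ bulk vertices, leaving its facets undivided. The triangulation $\Delta$ is \emph{Delaunay} if the closed circumscribed ball of each 4-simplex contains no other vertex. A generic set of vertices has exactly one such triangulation. Call $r_\Delta$ the largest circumradius.

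The Regge action is $\sum_t\theta_tA_t$, where $A_t$ is the area of the triangle $t$, and $\theta_t$ is the deficit angle in the bulk and the exterior angle on the boundary \cite{Regge,HS}. Set the squared lengths to
\be
s_{ij}=|p_i-p_j|^2+\epsilon\,y_{ij},
\ee
where $p_i$ are the vertices, and denote derivatives at $\epsilon=0$ by a dot. By the Schl\"afli identity, the terms of order zero and one are
\be
S^{(0)}_\Delta=\sum_{t\subset\partial P}\theta_tA_t,\qquad
S^{(1)}_\Delta=\sum_{t\subset\partial P}\theta_t\dot A_t(y).
\ee
These do not depend on the bulk. The Hessian is
\be
H(y,y')=\sum_t\dot\theta_t(y)\dot A_t(y')+\sum_{t\subset\partial P}\theta_t\ddot A_t(y,y'). \label{hess}
\ee
A \emph{bulk variation} is one that vanishes on the boundary edges. The linearized Regge equations say that $H(y,z)=0$ for all bulk variations $z$. On a solution, put $S^{(2)}_\Delta=H(y,y)$. A displacement $\xi$ of the vertices induces the variation $(D\xi)_{ij}=2(p_i-p_j)\cdot(\xi_i-\xi_j)$.

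\begin{theorem}
On a Delaunay triangulation the linearized Regge equations have a solution for all boundary values. It is unique up to displacements of the bulk vertices. On bulk variations $H$ has exactly $V$ positive directions. Moreover
\be
S^{(2)}_\Delta=B_P+E_\Delta,\qquad E_\Delta\ge0,
\ee
where $B_P$ depends only on $P$ and the boundary values.
\end{theorem}

\begin{theorem}
Let $\Delta,\Delta'$ be Delaunay triangulations of $P$, with the same boundary values.

(a) If every vertex of $\Delta$ is a vertex of $\Delta'$, then $S^{(2)}_\Delta\le S^{(2)}_{\Delta'}$.

(b) If $r_\Delta,r_{\Delta'}\le r<1/3$, then, whatever their vertices,
\be
\frac{1-3r}{1+3r}\,E_\Delta\le E_{\Delta'}\le\frac{1+3r}{1-3r}\,E_\Delta .
\ee
\end{theorem}

Thus refinement lowers the on-shell Euclidean action $-S^{(2)}$, as it lowers the energy in the Ritz method, although gravity has no minimum principle. Part (b) is a quantitative form of Ditt-invariance, valid for arbitrary boundary values.

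To compare with the continuum, the boundary must approximate $\Sigma$ reasonably. Let $h\le r_\Delta$ be the largest circumradius of a facet. Call $P$ \emph{$\kappa$-regular} if each facet has volume at least $\kappa h^3$, and its hyperplane is at distance at least $\kappa h^2$ from all the other vertices of $P$. Such polytopes exist for a fixed $\kappa$ and arbitrarily small $h$ (Section V). The chord $p_i-p_j$ is tangent to $\Sigma$ at the midpoint $\bar p_{ij}$ of its arc. I define the boundary lengths by measuring the chord with $q$ at that point:
\be
y_{ij}=\delta q_{\bar p_{ij}}(p_i-p_j,\,p_i-p_j). \label{data}
\ee

\begin{theorem}
There are $C$ and $r_0>0$, depending only on $\kappa$, such that for every Delaunay triangulation of a $\kappa$-regular polytope with $r_\Delta\le r_0$,
\be
\big|S^{(j)}_\Delta-S^{(j)}\big|\le C\,r_\Delta\,\|\gamma\|_{C^2}^{\,j},\qquad j=0,1,2.
\ee
\end{theorem}

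Nothing else is asked of the bulk. Simplices can be arbitrarily thin, their sizes arbitrarily uneven, and vertices arbitrarily close to cospherical. The limit is therefore the same along all such sequences of triangulations.

\section{The action as a bracket}

I begin with some facts from the theory of polytopes. Take a complete simplicial fan in $\R^d$, with rays generated by vectors $a_i$. Let $x_i$ be the function that is linear on each cone and satisfies $x_i(a_j)=\delta_{ij}$. Let $\A^k$ be the space of homogeneous polynomials of degree $k$ in these functions, modulo multiples of globally linear functions. For $F$ of degree $d$, set
\be
\langle F\rangle=\sum_\sigma\frac{F_\sigma(\zeta)}{|\sigma|\prod_{i\in\sigma}x_{i,\sigma}(\zeta)} . \label{bracket}
\ee
The sum runs over the maximal cones, $|\sigma|$ is the absolute determinant of the generators, and a subscript $\sigma$ denotes the polynomial that represents a function on $\sigma$. This expression is independent of $\zeta\in\R^d$ and depends only on the class of $F$ \cite{Brion}.

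Suppose the fan carries a strictly convex piecewise linear function $\ell$. Then the following holds \cite{McMullen,Timorin}.

\emph{(i)} Square-free monomials span $\A^k$. The dimension of $\A^1$ is the number of rays minus $d$. The bracket pairs $\A^k$ and $\A^{d-k}$ perfectly.

\emph{(ii)} (Hodge--Riemann relations.) If $2k\le d$, $0\ne f\in\A^k$ and $\ell^{d-2k+1}f=0$, then $(-1)^k\langle\ell^{d-2k}f^2\rangle>0$.

\emph{(iii)} Consequently, for $d=4,5$, the form $\langle\ell^{d-4}f^2\rangle$ on $\A^2$ is nondegenerate and has $\dim\A^1-1$ negative directions.

A triangulation $T$ of $P$ gives a fan in $\R^5$. Take the cones over its simplices, with $a_i=(1,p_i)$, and complete the fan by joining the boundary cones to $a_*=(-1,0)$. To a variation of the lengths associate
\be
\hat y=\sum_{\text{edges }ij}y_{ij}\,x_ix_j .
\ee
On a 4-simplex $\sigma$, let $y_\sigma$ be the constant symmetric tensor with $y_\sigma(p_i-p_j,p_i-p_j)=y_{ij}$. At the point $(0,\zeta)\in\R^5$ the polynomial $\hat y_\sigma$ equals $-y_\sigma(\zeta,\zeta)$, as one checks on the ten edge vectors. For a triangle $t=ijk$ write $x_t=x_ix_jx_k$.

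\begin{lemma}
$\langle x_t\hat y\rangle=-\dot\theta_t(y)/A_t+\beta_t(y)$. Here $\beta_t=0$ for bulk triangles, and otherwise $\beta_t$ depends only on $P$ and the boundary values of $y$.
\end{lemma}

\begin{proof}
Evaluate \eqref{bracket} at $(0,\zeta)$, with $\zeta$ a unit vector in the plane normal to $t$. A simplex $\sigma\supset t$ projects on this plane to a wedge. Let its sides have unit directions $m,m'$, at angles $\phi<\phi'$ from $\zeta$. The simplex contributes
\[
\frac{-y_\sigma(\zeta,\zeta)\sin(\phi'-\phi)}{-2A_t\sin\phi\,\sin\phi'}
=\frac{y_\sigma(\zeta,\zeta)}{2A_t}\,(\cot\phi-\cot\phi').
\]
Since $\zeta=m\cos\phi-m_\perp\sin\phi$, the principal value average of $y_\sigma(\zeta,\zeta)\cot\phi$ over $\zeta$ is $-y_\sigma(m,m_\perp)$. On the other hand, the variation of the dihedral angle is
\[
\tfrac12\!\int_\phi^{\phi'}\!\!\big[y_\sigma(m_\perp,m_\perp)-y_\sigma(m,m)\big]d\phi
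=\tfrac12\,y_\sigma(m,m_\perp)\Big|_\phi^{\phi'},
\]
with $m$ now running through the wedge. So the averaged contribution of $\sigma$ is the variation of its dihedral angle divided by $A_t$. The whole sum equals its average, since it is independent of $\zeta$. If $t$ is on the boundary there are also two cones containing $a_*$, which involve only boundary data.
\end{proof}

Call $u$ a \emph{height function} for $T$ if it vanishes on $\partial P$, is affine on each simplex, and is strictly concave across each bulk tetrahedron. It is then positive inside $P$, so every bulk edge or triangle contains a bulk vertex. Write $u=\sum_vu_vx_v$, summed over bulk vertices, and define
\be
E_u(y,y')=\tfrac18\langle u\,\hat y\,\hat y'\rangle .
\ee
A Delaunay triangulation has a natural height function $u_\Delta$, the interpolant of $1-|p|^2$. On a simplex with circumcenter $c_\sigma$ and circumradius $r_\sigma$,
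\be
u_\Delta(p)=1-|p|^2+|p-c_\sigma|^2-r_\sigma^2 , \label{lift}
\ee
and its strict concavity is the Delaunay condition.

\begin{lemma}
$H=E_{u_\Delta}+B_P$, where the bilinear form $B_P$ depends only on $P$ and the boundary values of its two arguments.
\end{lemma}

\begin{proof}
Fix an edge $ij$. Heron's formula gives $(p_k-p_i)\cdot(p_k-p_j)=8A_t\,\partial A_t/\partial s_{ij}$ for $t=ijk$. The function $(p-p_i)\cdot(p-p_j)+1-|p|^2$ is affine in $p$, so it defines a linear function on $\R^5$. Subtracting this from $u_\Delta$ gives, in $\A^3$,
\[
u_\Delta x_ix_j=-8\sum_{t\supset ij}A_t\frac{\partial A_t}{\partial s_{ij}}\,x_t+(1+p_i\cdot p_j)\,x_*x_ix_j .
\]
Multiply by $y'_{ij}\hat y/8$, sum over the edges and use Lemma 1. This yields the first sum in \eqref{hess}. All the remaining terms, including the second sum in \eqref{hess}, involve only boundary data.
\end{proof}

The Regge equations are therefore the case $u=u_\Delta$ of
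\be
E_u(y,z)=0\quad\text{for all bulk variations }z. \label{eom}
\ee
The advantage of \eqref{eom} is that the heights can be varied while the vertices stay in place.

\section{Positivity}

At a bulk vertex $v$, the vectors $p_j-p_v$ generate a complete fan in $\R^4$, with spaces $\A^k_v$ and bracket $\langle\ \rangle_v$. Evaluating \eqref{bracket} at $(0,\zeta)$ shows that $\langle x_vF\rangle=\langle F\rangle_v$, where on the right $x_v$ stands for $-\sum_jx_j$. On this fan $-u$ is strictly convex. Define $K_v(y)=\langle\hat y^2\rangle_v$, so that
\be
E_u(y,y)=\frac18\sum_vu_v\,K_v(y). \label{sum}
\ee
By (i) and Lemma 1, the class of $\hat y$ in $\A^2_v$ is determined by the deficit angles $\dot\theta_t(y)$ with $t\ni v$, and it is zero exactly when they all vanish.

\begin{lemma}
If $y$ satisfies \eqref{eom}, then $K_v(y)\ge0$ at each bulk vertex. Equality holds only if $\dot\theta_t(y)=0$ for all $t\ni v$.
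\end{lemma}

\begin{proof}
The equation of the edge $vj$ reads $\langle u\hat yx_j\rangle_v=0$. The $x_j$ span $\A^1_v$, so $u\hat y=0$ in $\A^3_v$. Apply (ii) with $d=4$, $k=2$.
\end{proof}

One can think of $K_v$ as a lattice Gauss--Bonnet density. Lemma 3 then corresponds to Berger's observation that this density is nonnegative on Einstein four-manifolds \cite{Besse}.

I use two standard facts about rigidity. First, if the $\dot\theta_t(y)$ vanish inside a triangulated ball, then $y=D\xi$. Indeed, on each simplex $y$ comes from an affine vector field. These fields can be matched across tetrahedra, the mismatch around $t$ is a rotation by $\dot\theta_t$, and the ball is simply connected. Second, the boundary of a simplicial convex 4-polytope is infinitesimally rigid, and so is the star of each of its vertices \cite{Whiteley}.

\begin{proof}[Proof of Theorem 1]
Let $u$ be any height function and $z$ a bulk variation solving \eqref{eom}. Then $E_u(z,z)=0$. By \eqref{sum} and Lemma 3 all bulk deficit angles of $z$ vanish, so $z=D\xi$. By rigidity we can take $\xi=0$ on the boundary. Conversely, a displacement has zero class in each $\A_v^2$, so $E_u(D\xi,y)=0$ for every $y$. Hence \eqref{eom} is solvable for all boundary values, uniquely up to bulk displacements. Call $E[u]\ge0$ the value of \eqref{sum} on the solution. By Lemma 2, $S^{(2)}_\Delta=B_P+E_\Delta$ with $E_\Delta=E[u_\Delta]$.

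It remains to count signs. Let $P$ have $V_\partial$ vertices. For large $M$, the function $Mx_*-u$ is strictly convex on the fan in $\R^5$. By (iii), $M\langle x_*f^2\rangle-\langle uf^2\rangle$ has $V+V_\partial-5$ negative directions on $\A^2$.

Let ${\cal N}\subset\A^2$ consist of the classes of bulk variations. Bulk displacements have zero class, by (i) and Lemma 1, so $\langle uf^2\rangle$ is nondegenerate on $\cal N$. Moreover $x_*{\cal N}=0$, and $\A^2/{\cal N}$ is the space $\A^2$ of the fan over the faces of $P$. On this quotient $\langle x_*f^2\rangle$ is nondegenerate with $V_\partial-5$ negative directions, again by (iii). As $M\to\infty$ the two counts add. So $-\langle uf^2\rangle$ has $V$ negative directions on $\cal N$.
\end{proof}

\section{Refinement}

Since $E[u]$ is the stationary value of a form linear in the heights, we have, on a fixed triangulation,
\be
E[cu]=c\,E[u],\qquad\frac{\partial E[u]}{\partial u_v}=\frac18K_v(y)\ge0 . \label{deriv}
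\ee
I now show that this monotonicity survives changes of triangulation.

\begin{lemma}
Let $u\le u'$ be height functions for two triangulations of $P$. At equal boundary values, $E[u]\le E[u']$.
\end{lemma}

\begin{proof}
\emph{The path.} Let $Y$ be the union of the two sets of bulk vertices. Positive heights on $Y$, with zero heights on the boundary, have a concave envelope. Fix a small $\eta>0$. For the initial heights take $(1-2\eta)u$ at the vertices of the first triangulation and $(1-3\eta)u$ at the other points. For the final heights take $u'$ at the vertices of the second and $(1-\eta)u'$ at the others. The envelopes are $(1-2\eta)u$ and $u'$, and each height increases strictly along the segment between the two assignments. The two values of $E$ are continuous under small changes of the heights and of the points of $Y$, so I may take these to be generic.

The boundary vertices of a cell of the envelope lie in one face of $P$, since the envelope is positive inside. Hence any five points of a cell are affinely independent. A cell that is not a simplex contains a set $Z$ of six points, with a relation $\sum_{i\in Z}\lambda_ia_i=0$ in which no coefficient vanishes. The heights then lie on the wall $\sum\lambda_iu_i=0$. Different sets $Z$ give different walls.\footnote{This is clear if their bulk points differ. If they have the same $m$ bulk points, equal walls would put a nonzero combination of $m$ generic vectors of $\R^5$ in the intersection of two different subspaces of dimension $6-m$, which is impossible.} The segment thus crosses one wall at a time, and each change of triangulation is a single Pachner move \cite{DRS}. Between moves $E$ does not decrease, by \eqref{deriv}. It suffices to prove that $E$ is continuous at each move, and then let $\eta\to0$.

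\emph{The change of the form.} The two triangulations $T,T'$ of $Z$ consist of the simplices $Z\setminus k$ with $\lambda_k>0$ and with $\lambda_k<0$. Normalize so that $|\lambda_k|=|Z\setminus k|$, and write $\zeta=\sum(c_i+\tau\lambda_i)a_i$. The term of $Z\setminus k$ in \eqref{bracket}, times the sign of $\lambda_k$, is the residue of $F(c+\tau\lambda)/\prod_i(c_i+\tau\lambda_i)$ at $\tau=-c_k/\lambda_k$. The residues add up to $F(\lambda)/\prod_i\lambda_i$. Therefore
\be
E^{T'}_u(y,y)-E^T_u(y,y)=\pm\frac{\sum_i\lambda_iu_i}{8\prod_i\lambda_i}\;\omega(y)^2, \label{move}
\ee
where $\omega(y)=\sum_{i<j}\lambda_i\lambda_jy_{ij}$.

\emph{On the wall.} Let $T$ be the side with fewer edges, or either side of a 3--3 move. I claim that Lemma 3 still holds for $T$ on the wall. For the 1--5 move $u$ is still a height function for $T$. For the 2--4 and 3--3 moves, every edge of $T$ is still an edge of a cell of the envelope. So, at each bulk vertex $v$, the polytope
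\[
\{p\in\R^4:\ p\cdot(p_j-p_v)\le u_v-u_j\ \text{ for all edges }vj\}
\]
has one facet for each edge $vj$. For any such polytope, simple or not, the volume is a $C^2$ function of the support numbers, and the kernel of its Hessian consists only of translations \cite[Theorem 2.4 and Appendix]{Izm}. On the side of $T$ the volume is $\langle u^4\rangle_v/24$. Thus $\langle u^2f^2\rangle_v$ is nondegenerate on $\A_v^1$.

It follows that $\A^2_v=u\A^1_v\oplus\ker u$, orthogonally, and that $\langle f^2\rangle_v$ is nondegenerate on $\ker u$. The kernel has constant dimension up to the wall, and the form is positive on it before the wall. So it is positive on the wall, which proves the claim. As in the proof of Theorem 1, the only bulk null vectors of $E^T_u$ on the wall are displacements. Its stationary value is then continuous in a full neighborhood of the wall.

\emph{Across the wall.} For the 3--3 move this holds for both $T$ and $T'$, and by \eqref{move} the two forms agree on the wall. For the other moves $T'$ has a bulk edge that $T$ lacks, and $\omega$ depends on it. Off the wall, the equation of this edge gives $\omega(y)=0$. The two stationary values are then equal, by \eqref{move}.
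\end{proof}

For Delaunay heights, $\sum\lambda_iu_i$ vanishes when the six vertices are cospherical. In that case \eqref{move} is the Pachner move formula of Dittrich and Steinhaus \cite{DS}, with the factor interpreted by Dittrich, Kami\'nski and Steinhaus \cite{DKS}. The invariance under the 1--5 and 2--4 moves is also theirs.

\begin{proof}[Proof of Theorem 2]
(a) The concave function $u_{\Delta'}$ agrees with $u_\Delta$ at the vertices of $\Delta$. So $u_\Delta\le u_{\Delta'}$, and Lemma 4 applies.

(b) Write $p=\rho p_0$ with $p_0\in\partial P$ and $0\le\rho\le1$. From \eqref{lift}, $1-r^2\le|p_0|^2\le1$ and $\nabla u_\Delta=-2c_\sigma$, with $|c_\sigma-p|\le r$. Hence $|\partial_\rho u_\Delta+2\rho|\le2r+2r^2\le3r$. Integrating inward from the boundary,
\be
(1-3r)(1-\rho^2)\le u_\Delta\le(1+3r)(1-\rho^2).
\ee
The same holds for $u_{\Delta'}$. Use Lemma 4 and the homogeneity in \eqref{deriv}.
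\end{proof}

\section{The continuous limit}

Theorem 2(b) reduces Theorem 3 to a single well shaped triangulation of $P$, which we are free to choose. In this section $\|\gamma\|_{C^2}=1$, $h$ is small, and all constants depend only on $\kappa$.

\emph{A reference triangulation.} I use the perturbation method of \cite{BDG}. Take a maximal $h$-separated set in the ball of radius $1-3h$, and move its points one at a time by at most $h/4$. In local coordinates with unit $h$, associate to a point the vectors $(1,p)\in\R^5$ and $(1,p,|p|^2)\in\R^6$. Require the first to stay at distance $\ge\eta$ from the span of the corresponding vectors of any four or fewer points already placed within $25h$, boundary vertices included. Require the same of the second, with five points.

Each requirement excludes at most a set on which a normalized polynomial of degree $\le2$ is smaller than $\eta$. There are boundedly many requirements, because the vertices of $P$ are also separated by a multiple of $h$. So a fixed $\eta>0$ works.\footnote{The same procedure on $\Sigma$, in local stereographic coordinates and with one dimension less, produces $\kappa$-regular polytopes with a fixed $\kappa$ and arbitrarily small $h$.}

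Each Delaunay cell has a bulk vertex, at depth at least $2h$. If its circumcenter $c$ were outside $\B$, the point $c/|c|$ would lie at depth at least $2h$ in its empty ball. But $P$ contains the ball of radius $\sqrt{1-h^2}$, so each point of $\Sigma$ is within $\sqrt2h$ of a vertex. Hence $c\in\B$, and the circumradius is at most $5h$.

The boundary vertices of a cell lie in a facet. By $\kappa$-regularity, the vectors $(1,p)$ of a facet are uniformly independent. So are the vectors $(1,p,|p|^2)$ of a facet and one more nearby boundary vertex, since the latter has power at least $\kappa h^2$ with respect to the smallest sphere through the facet. Adding the bulk points in the order of their placement, we find that the cells are simplices of volume $\ge ch^4$. We also find that the in-sphere determinants of adjacent simplices are bounded away from zero in units of $h$.

Call this triangulation $T$. Its rescaled vertex stars lie in a compact family of strictly Delaunay stars. By compactness,
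\be
|K_v(y)|\le C\sum_{t\ni v}\dot\theta_t(y)^2 \label{upper}
\ee
for all $y$. For a solution, Lemma 3 also gives $K_v(y)\ge c\sum_{t\ni v}\dot\theta_t(y)^2$. Since $u_v\ge2h$, solutions obey
\be
\sum_{t\ \rm bulk}\dot\theta_t(y)^2\le C\,E_T/h . \label{coer}
\ee

The boundary angles need a separate estimate. This is where the convexity of $\Sigma$ compensates for the lack of ellipticity.

\begin{lemma}
Let $z$ be a bulk variation on $T$ and $v$ a boundary vertex. If $|\dot\theta_t(z)|\le\mu$ on the bulk triangles containing $v$, then $|\dot\theta_t(z)|\le C\mu/h$ on the boundary triangles containing $v$.
\end{lemma}

\begin{proof}
Work in units of $h$, with origin at $v$. On the star of $v$, the map from variations to bulk deficit angles has the displacements as its kernel. By compactness $z=D\xi+O(\mu)$. In particular $D\xi=O(\mu)$ on the boundary edges of the star.

Let $L$ stretch the direction normal to $\Sigma$ by $1/h$. The substitution $p\to Lp$, $\xi\to L^{-1}\xi$ leaves $D\xi$ unchanged. By $\kappa$-regularity, the stretched stars of $v$ in $\partial P$ lie in a compact family of strictly convex simplicial vertex stars, each of them infinitesimally rigid. So on the vertices of this boundary star, $L^{-1}\xi=\Omega Lp+b+O(\mu)$ with $\Omega$ antisymmetric. As $L\Omega L$ is antisymmetric, $\xi$ is a rigid motion up to $O(\mu/h)$. Rigid motions do not change the angles between facets.
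\end{proof}

\emph{Green's formula.} For metrics that are smooth on each simplex, with matching induced metrics on the faces, set
\be
I_P[g]=\sum_\sigma\Big(\frac12\int_\sigma R+\int_{\partial\sigma}k\Big)+\sum_t\int_t\theta_t .
\ee
This is the Regge action on piecewise flat metrics. On smooth metrics it is \eqref{EH} for the region $P$, with corner terms. Its first variation is \cite{Hayward,GN}
\begin{align}
2\,\delta I_P={}&\sum_\sigma\Big(-\!\int_\sigma G^{\mu\nu}\delta g_{\mu\nu}+\!\int_{\partial\sigma}(kq^{ab}-k^{ab})\,\delta g_{ab}\Big)\nonumber\\
&+\sum_t\int_t\theta_t\,\tr_t\,\delta g ,
\end{align}
where $\tr_t$ is the trace along $t$. Its Hessian at the flat metric is a symmetric extension of $H$. Differentiating in the direction of a Regge variation $y$ gives, for any piecewise smooth $\beta$,
\be
H(y,\beta)=\frac12\sum_t\dot\theta_t(y)\!\int_t\tr_t\beta+\sum_{t\subset\partial P}\theta_t\ddot A_t(y,\beta). \label{green}
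\ee

Differentiating instead in the direction of a smooth solution $\gamma$ leaves only boundary terms. So $H(\gamma,\beta)$ depends only on the tangential components of $\beta$ on $\partial P$. There are $O(h^{-3})$ boundary triangles, and on them $\theta_t$ and $\dot\theta_t(\gamma)$ are $O(h)$. Therefore
\be
|H(\gamma,\beta)|\le C\sup|\beta|,\qquad H(\gamma,z)=0 \label{smooth}
\ee
for every bulk variation $z$.

The last identity applies in particular to pure gauge solutions ${\cal L}_X\delta$. Insert these in \eqref{green} and use the divergence theorem on each triangle. As $X$ is arbitrary, we obtain the Bianchi identity
\be
\sum_{t\supset e}\dot\theta_t(z)\,\nu_{t,e}=0 \label{bianchi}
\ee
for bulk variations, on all edges $e$ including those on the boundary. Here $\nu_{t,e}$ is the outer unit normal to $e$ in $t$.

\emph{Consistency.} Define $w$ by \eqref{data} on boundary edges. On a bulk edge with vector $\vec e$, let $w_e$ be $\gamma(\vec e,\vec e)$ at the midpoint. The second rule also holds on the boundary, up to $O(h^4)$.

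Near any point, the first order Taylor polynomial of $\gamma$ is ${\cal L}_X\delta$ for a quadratic vector field $X$, whose second derivatives are the linearized Christoffel symbols $\Gamma$ of $\gamma$. Let $X_h$ be the piecewise affine interpolant of $X$. The midpoint rule is exact on affine functions, so within distance $O(h)$ of that point
\be
\gamma={\cal L}_X\delta+O(h^2),\qquad w={\cal L}_{X_h}\delta+O(h^2). \label{taylor}
\ee
Hence $w-\gamma=O(h)$ and $\dot\theta_t(w)=O(h^2)$ in the bulk. On the boundary $\dot\theta_t(w)=O(h)$, since $w$ is locally constant up to $O(h)$ and $\theta_t=O(h)$. Now \eqref{green} and \eqref{smooth} give
\be
H(w,w)-H(\gamma,\gamma)=H(w+\gamma,\,w-\gamma)=O(h). \label{cons}
\ee
Similarly, $S_T^{(1)}$ is within $O(h)$ of the first derivative of $I_P[\delta+\epsilon\gamma]$.

To pass from $P$ to $\B$, I use normal cycles, as in \cite{CSM}. For a convex body, let $N$ be the set of pairs $(p,\nu)$ with $p$ on its boundary and $\nu$ the outer unit normal of a supporting hyperplane at $p$. Let $n$ be the outer $g$-unit normal of that hyperplane. For smooth $g$, the boundary and corner terms of the action are the integral over $N$ of
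\[
\Phi_g=\tfrac12\sqrt g\,\varepsilon_{\alpha\beta\mu\rho}\,n^\alpha\nabla n^\beta\wedge dp^\mu\wedge dp^\rho .
\]
This form gives $k$ times the volume on smooth pieces, angle times area over triangles, and zero over edges and vertices.

The cycle $N_P$ has bounded volume, being a Lipschitz image of $\partial(P+\B)$, and on it $|p-\nu|\le\sqrt2h$. Sliding $p$ to $\nu$ deforms it into $N_\B$ and sweeps a volume $O(h)$. Apply Stokes' theorem to $\partial_\epsilon^j\Phi_{\delta+\epsilon\gamma}$. As $\B\setminus P$ has volume $O(h^2)$, we get
\be
\partial^j_\epsilon I_P[\delta+\epsilon\gamma]\big|_{\epsilon=0}=S^{(j)}+O(h),\quad j=0,1,2. \label{cycle}
\ee
This proves Theorem 3 for $j=0,1$.

\emph{Stability.} Let $y$ be the discrete solution on $T$, and $z=y-w$, which is a bulk variation. Since $H(y,z)=0$, Lemma 2 gives
\be
S^{(2)}_T-H(w,w)=E_T-E_{u_T}(w,w)=H(z,w). \label{err}
\ee
By \eqref{smooth}, $H(z,w)=H(z,w-\gamma)$. By \eqref{taylor} and the divergence theorem,
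\[
\frac12\int_t\tr_t(w-\gamma)=\sum_{e\subset t}\nu_{t,e}\cdot\frac{|e|}{12}\,\Gamma(\vec e,\vec e)+O(h^4),
\]
where $\Gamma$ can be evaluated at the midpoint of $e$. When this is inserted in \eqref{green}, the leading term cancels by \eqref{bianchi}. So
\be
|H(z,w)|\le Ch^4\sum_t|\dot\theta_t(z)| .
\ee

Let $\Theta^2=\sum_{t\ \rm bulk}\dot\theta_t(z)^2$. By \eqref{coer} and $\dot\theta_t(w)=O(h^2)$, we have $\Theta^2\le C(E_T/h+1)$. By the Cauchy--Schwarz inequality, the $O(h^{-4})$ bulk triangles contribute at most $Ch^{-2}\Theta$ to the sum. By Lemma 5, the $O(h^{-3})$ boundary triangles contribute at most $Ch^{-5/2}\Theta$. Thus
\be
|H(z,w)|\le Ch\,\big(E_T^{1/2}+1\big). \label{stab}
\ee
From \eqref{sum} and \eqref{upper}, $|E_{u_T}(w,w)|\le C$. Then \eqref{err} and \eqref{stab} imply $E_T\le C$, and in turn $H(z,w)=O(h)$. With \eqref{cons} and \eqref{cycle} this gives $S^{(2)}_T=S^{(2)}+O(h)$.

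Finally, let $\Delta$ be any Delaunay triangulation of $P$. Both $\Delta$ and $T$ have circumradii at most $5r_\Delta$. By Theorem 2(b),
\[
|S^{(2)}_\Delta-S^{(2)}_T|=|E_\Delta-E_T|\le Cr_\Delta E_T\le Cr_\Delta .
\]
This completes the proof of Theorem 3. \qed

\section{Transition amplitudes}

The uniformity of Theorem 3 is what connects it to the nonlinear theory. Curvature breaks the symmetry under vertex displacements \cite{BD}, and higher order equations then constrain the positions of the vertices \cite{DH}. We cannot choose these positions, and the quantum theory integrates over them.

Fix a $\kappa$-regular $P$ and the combinatorics of $\Delta$. In the space of bulk lengths, the flat Delaunay configurations with $r_\Delta<r\le r_0$ form a manifold $\cal F$, parametrized by the positions $\mathbf p$ of the bulk vertices. Let $\eta$ be transverse coordinates. By Theorem 1, the Hessian in $\eta$ of the full Regge action is nondegenerate, with the same signature at all points of $\cal F$. Near a compact part of $\cal F$, and for small $\epsilon$, the equations for $\eta$ therefore have a unique solution. The action on it is
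\be
I_{\rm red}(\mathbf p,\epsilon)=S^{(0)}_\Delta+\epsilon S^{(1)}_\Delta+\tfrac12\epsilon^2S^{(2)}_{\Delta(\mathbf p)}+O(\epsilon^3), \label{red}
\ee
where the first two terms do not depend on $\mathbf p$.

Any exact Regge solution in this neighborhood has action \eqref{red} for some $\mathbf p$. So every branch of the Regge Hamilton function that tends to a point of $\cal F$ as $\epsilon\to0$ has the expansion of $S[q]$ through second order, up to $O(r)$ in each coefficient. I do not claim that such a branch always exists. The following statement does not need one.

Consider the Regge amplitude with the full nonlinear action,
\be
W_\Delta(\epsilon)=\int\prod_{e\ \rm bulk}dl_e\ \chi(l)\,e^{\frac i\hbar\sum_t\theta_tA_t}.
\ee
Here $\chi\ge0$ is any smooth measure factor, not identically zero on $\cal F$, supported in a sufficiently thin neighborhood of a compact part of $\cal F$. Stationary phase in the $m$ variables $\eta$, with parameters $\mathbf p$ and $\epsilon$ \cite[Theorem 7.7.6]{Hormander}, gives
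\[
W_\Delta(\epsilon)=c\,\hbar^{m/2}\!\int d\mathbf p\,\big[\chi_0(\mathbf p)+O(\epsilon)+O(\hbar)\big]e^{\frac i\hbar I_{\rm red}(\mathbf p,\epsilon)} .
\]
The signature is constant, so the Maslov phase can be absorbed in the constant $c$, leaving $\chi_0\ge0$. Take $\epsilon=\sqrt\hbar$, the size of the quantum fluctuations. Then
\be
{\cal W}_\Delta\equiv\lim_{\hbar\to0}e^{-iS^{(1)}_\Delta/\sqrt\hbar}\,\frac{W_\Delta(\sqrt\hbar)}{W_\Delta(0)}
=\int d\nu(\mathbf p)\,e^{\frac i2S^{(2)}_{\Delta(\mathbf p)}},
\ee
where $d\nu\propto\chi_0\,d\mathbf p$ is a probability measure. Theorem 3 now gives
\be
\big|{\cal W}_\Delta-e^{\frac i2S^{(2)}}\big|\le C\,r\,\|\gamma\|^2_{C^2},
\ee
with $C$ independent of $\chi$. The result is summarized in Table I.

\begin{table}[h]
\centering
\begin{tabular}{ccc}
 & & Continuum gravitons\\
 & & $e^{\frac i2S^{(2)}}$\\[2mm]
 & & $\big\uparrow\ \scriptstyle r\to0$\\[2mm]
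Regge amplitude & $\xrightarrow{\ \hbar\to0\ }$ & Lattice gravitons\\
$W_\Delta(\sqrt\hbar)$, normalized & & $\int d\nu\,e^{\frac i2S^{(2)}_\Delta}$
\end{tabular}
\caption{The classical limit followed by the continuous limit.}
\end{table}

\section{Conclusion}

At the first order where gravity is dynamical, the convergence assumed in \cite{Rovelli} holds for all Delaunay triangulations of the ball with a regular boundary. The classical limit of the localized amplitude, followed by refinement, yields the Gaussian amplitude of linearized general relativity. No parameter is tuned, and the measure drops out.

The mechanism is the monotonicity of the Hamilton function in the lifting heights, which I have not found in the literature. The relation between polytope algebras and rigidity is classical \cite{Lee}. The closest results I know are three-dimensional: the signature of the Regge Hessian on a convex polyhedron, due to Izmestiev and Schlenker \cite{IS}, and its relation to the Hessian of the volume \cite{Izm}. Bruno, Colafranceschi, Mele and Rovelli \cite{BCMR} have recently shown that strong convergence of spinfoam amplitudes forces the limit to be topological. The convergence found here is of a different kind, being semiclassical and at fixed smooth boundary data.

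The results are Euclidean, are tied to the round boundary, and stop at second order. They say nothing about triangulations that are not Delaunay, about configurations far from $\cal F$, or about the spinfoam amplitudes themselves. I do not know whether the rate $r_\Delta$ is optimal. The empty corner of Table I, the continuous limit at fixed $\hbar$, remains open. The natural next question is whether a form of Lemma 4 holds at finite curvature.

\end{document}
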